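\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{THEO}{Theorem}
\newtheorem{LEMM}[THEO]{Lemma}
\newtheorem{DEFI}[THEO]{Definition}
\newtheorem{QUES}[THEO]{Question}
\newtheorem*{THEO*}{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\sub}{\subseteq}
\newcommand{\co}{\operatorname{co}}

\title[Property (C) and sequential dual balls]{A direct proof that property (C) of Corson makes the dual ball sequential under PFA}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mart\'inez-Cervantes and Poveda deduced from two theorems of Balogh that, under the Proper Forcing Axiom, four properties of a Banach space coincide: property $\EE'$, weak*-sequentiality of the dual ball, property $(\CC)$ of Corson, and countable tightness of the dual ball. We give a short proof which uses neither of Balogh's theorems. It rests on a single poset of finite triangular systems, ordered by reverse inclusion. We also show that $\mathrm{MA}+\neg\mathrm{CH}$ is not enough for the equivalence.
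\end{abstract}

\maketitle

\section{Introduction}

\emph{Property $(\CC)$ of Corson} is the Lindel\"of property for convex sets: a Banach space $X$ has it if the members of a family of closed convex subsets of $X$ have a common point whenever any countably many of them do. Its dual description is classical.

\begin{THEO*}[Pol \cite{Pol}]
Property $(\CC)$ holds in $X$ exactly when, for each convex $C\sub B_{X^*}$, the weak*-closure of $C$ is the union of the weak*-closures of the countable subsets of $C$.
\end{THEO*}

Throughout, topological spaces are Hausdorff and $X^*$ carries the weak*-topology. Scalars are real; the complex case follows by taking real parts of functionals. For a subset $A$ of a topological space put
\[
[A]=\bigcup\{\overline{D}\mid D\sub A \text{ is countable}\}.
\]
The space has \emph{countable tightness} if $[A]=\overline A$ for all $A$. It is \emph{sequential} if its sequentially closed subsets are closed, and \emph{countably compact} if each of its sequences has a cluster point. A Banach space $X$ has \emph{property $\EE'$} if the sequentially closed convex subsets of $B_{X^*}$ are closed.

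Balogh \cite{Ba} solved the Moore--Mr\'owka problem by showing that the Proper Forcing Axiom (PFA) makes all compact spaces of countable tightness sequential. For spaces $C(K)$, Frankiewicz, Plebanek and Ryll-Nardzewski \cite{FPR} derived countable tightness of the dual ball from property $(\CC)$, assuming $\mathrm{MA}+\neg\mathrm{CH}$. Our subject is the following theorem of Mart\'inez-Cervantes and Poveda \cite{MP}, which covers all Banach spaces.

\begin{THEO}[PFA]\label{main}
For every Banach space $X$, these four statements are equivalent:
\begin{enumerate}
\item $X$ has property $\EE'$;
\item $(B_{X^*},w^*)$ is sequential;
\item $X$ has property $(\CC)$;
\item $(B_{X^*},w^*)$ has countable tightness.
\end{enumerate}
\end{THEO}

The implications
\[
\begin{array}{ccc}
(2)&\Rightarrow&(4)\\
\Downarrow&&\Downarrow\\
(1)&\Rightarrow&(3)
\end{array}
\]
hold in ZFC, so the content of the theorem is $(3)\Rightarrow(2)$. In \cite{MP} this takes two steps. Balogh's combinatorial theorem on countably compact spaces \cite[Theorem 1.1]{Ba} yields $(3)\Rightarrow(4)$, and his solution of the Moore--Mr\'owka problem yields $(4)\Rightarrow(2)$. All of the forcing lies inside these two citations.

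We go from (3) to (2) in one step, starting from the axiom. Given a countably compact subset of $X^*$ which is not closed, we force a triangular system of length $\omega_1$ by its finite pieces. Such a system contradicts the definition of $(\CC)$. Two choices keep the argument short. First, we use a filter which is maximal among the sets $F$ with $[F]=F$, rather than among closed sets. As a result, countable tightness need not be proved beforehand, and no preparatory forcing is required. Second, each functional is assigned a single half-space. A condition is then a finite list of linear inequalities, and two conditions are amalgamated by taking their union.

The underlying techniques are known. Elementary submodels as side conditions, and the pattern of the properness proof, are due to Todor\v{c}evi\'c \cite{To84,To89}. Maximal filters, their large sets and their traces on a model come from the work on the Moore--Mr\'owka problem \cite{BDFN,Ba,Dow,DE}. The idea of refuting $(\CC)$ by a convex free sequence is that of \cite{MP}.

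Apart from Pol's theorem, which enters only in the easy implications, the proof quotes one textbook fact. PFA implies $\mathfrak c=\aleph_2$ and hence Martin's Axiom (see \cite[Chapters 16 and 31]{Je}), so it implies $\mathfrak t=\mathfrak c$. This means that, given fewer than $\mathfrak c$ infinite subsets of $\N$ forming a sequence decreasing modulo finite sets, some infinite set is almost contained in all of them.

Sections \ref{easy} and \ref{forcing} contain the whole proof. Section \ref{remarks} is a complement, which shows that the theorem cannot be proved from $\mathrm{MA}+\neg\mathrm{CH}$.

\section{Sequentially closed and countably compact sets}\label{easy}

We begin with the diagram above. A countable subset of $[A]$ lies in the closure of one countable subset of $A$. Hence $[[A]]=[A]$, and in particular $[A]$ is sequentially closed.

\begin{LEMM}\label{zfc}
In $\mathrm{ZFC}$, $(2)\Rightarrow(1)\Rightarrow(3)$ and $(2)\Rightarrow(4)\Rightarrow(3)$.
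\end{LEMM}

\begin{proof}
Condition (2) trivially gives (1), and it gives (4) because $[A]$ is sequentially closed. Pol's theorem gives $(4)\Rightarrow(3)$. For $(1)\Rightarrow(3)$ we consider, as in \cite{MP}, the set $[C]$ for a convex $C\sub B_{X^*}$. Rational convex combinations show that $[C]$ is the directed union of the sets $\overline{\co}\,D$ with $D\sub C$ countable, so it is convex. By (1) it is closed, and Pol's theorem applies again.
\end{proof}

The next lemma is due to Ismail and Nyikos \cite{IN}. We include its proof.

\begin{LEMM}[$\mathfrak t=\mathfrak c$]\label{cclosed}
If all countably compact subsets of a compact space $K$ are closed, then $K$ is sequential.
\end{LEMM}

\begin{proof}
It is enough to show that every sequence in $K$ has a convergent subsequence, since then sequentially closed sets are countably compact. Suppose $(t_n)$ has none. Choose a cluster point for each sequence in $K$, and close $\{t_n\mid n\in\N\}$ under this choice in $\omega_1$ steps. The resulting set $L$ has size at most $\mathfrak c$. It is countably compact, hence closed. Write $L=\{z_\xi\mid\xi<\mathfrak c\}$.

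We choose infinite sets $I_\xi\sub\N$ for $\xi<\mathfrak c$ recursively. At stage $\xi$ take an infinite $I$ almost contained in all the earlier sets. As $(t_n)_{n\in I}$ does not converge to $z_\xi$, there is an infinite $I_\xi\sub I$ such that $z_\xi$ is not a cluster point of $(t_n)_{n\in I_\xi}$. The sets of cluster points of these subsequences form a decreasing family of nonempty compact subsets of $L$ with empty intersection, which is impossible.
\end{proof}

\section{From property $(\CC)$ to sequentiality}\label{forcing}

Theorem \ref{main} will follow from the next statement.

\begin{THEO}[PFA]\label{triangular}
Let $X$ be a Banach space and let $S\sub X^*$ be countably compact, with $0\in\overline S\setminus S$. Then there are $f_\alpha\in S$ and $x_\alpha\in X$, for $\alpha<\omega_1$, such that
\begin{equation}\label{tri}
f_\alpha(x_\beta)>1\ \text{ if }\alpha\le\beta,
\qquad
f_\alpha(x_\beta)=0\ \text{ if }\alpha>\beta.\tag{$*$}
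\end{equation}
\end{THEO}

Fix such $X$ and $S$. Until Theorem \ref{triangular} is proved, closures and the operation $[\,\cdot\,]$ are taken in $S$.

The closed sets $Z_x=\{f\in S\mid f(x)=0\}$, $x\in X$, have the finite intersection property. Indeed, given finitely many vectors, some sequence in $S$ tends to $0$ at each of them, and a cluster point of this sequence in $S$ vanishes at all of them. By Zorn's lemma, extend $\{Z_x\mid x\in X\}$ to a maximal family $\FF\sub\{F\sub S\mid [F]=F\}$ with the finite intersection property. Call $A\sub S$ \emph{large} if it meets every member of $\FF$. By maximality, $\FF$ is closed under finite intersections, and $[A]\in\FF$ for every large $A$.

Fix a sufficiently large regular cardinal $\theta$. By a \emph{model} we mean a countable $M\prec H(\theta)$ which has $X$, $S$, the topology of $S$ and $\FF$ as elements. Recall that every countable element of a model is a subset of it.

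\begin{LEMM}\label{point}
For each model $M$ there is $f_M\in S$ which vanishes on $X\cap M$ and satisfies, for every $A\sub S$ with $A\in M$:
\begin{enumerate}
\item[(a)] if $f_M\in A$, then $A$ is large;
\item[(b)] if $A$ is large, then $f_M\in\overline{A\cap M}$.
\end{enumerate}
\end{LEMM}

\begin{proof}
By elementarity, the countably many sets $F\cap M$ with $F\in\FF\cap M$ have the finite intersection property. Since $S$ is countably compact, their closures have a common point $f_M$. For each $F\in\FF\cap M$ we get
\[
f_M\in\overline{F\cap M}\sub[F]=F.
\]
Taking $F=Z_x$ shows that $f_M$ vanishes on $X\cap M$. We also obtain (a), because a set $A\in M$ which is not large misses some $F\in\FF\cap M$.

If $A\in M$ is large, then $[A]\in\FF\cap M$. By elementarity, each point of $[A]\cap M$ is in the closure of a countable $D\sub A$ with $D\in M$, and then $D\sub A\cap M$. Thus $f_M\in\overline{[A]\cap M}\sub\overline{A\cap M}$.
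\end{proof}

Fix one such $f_M$ for every model $M$.

\begin{DEFI}
A \emph{node} is a triple $(M,f,x)$ where $M$ is a model, $f=f_M$, $x\in X$ and $f(x)>1$. For two nodes write
\[
(M,f,x)\lhd(M',f',x')\quad\text{if}\quad (M,f,x)\in M'\ \text{ and }\ f(x')>1.
\]
A \emph{chain} is a set of nodes any two of which are comparable under $\lhd$. Let $\PP$ be the set of finite chains, with $q\le p$ if $q\supseteq p$.
\end{DEFI}

If $(M,f,x)\lhd(M',f',x')$, then $M\sub M'$ and $f'(x)=0$. Moreover $M\cap\omega_1<M'\cap\omega_1$, so $\lhd$ well-orders every chain.

\begin{LEMM}\label{top}
If $M$ is a model and $p\in\PP\cap M$, then $p\cup\{(M,f_M,x)\}\in\PP$ for some $x\in X$.
\end{LEMM}

\begin{proof}
As $f_M\ne0$, there is $w\in X$ with $f_M(w)>1$. Let $u$ be the vector of the last node of $p$, or $u=0$ if $p$ is empty. All the functionals of $p$ exceed $1$ at $u$, while $f_M(u)=0$. So $x=w+tu$ works for large $t>0$.
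\end{proof}

\begin{LEMM}\label{proper}
$\PP$ is proper.
\end{LEMM}

\begin{proof}
Let $\lambda$ be a sufficiently large regular cardinal. Let $N\prec H(\lambda)$ be countable and contain $\PP$, $H(\theta)$ and the objects fixed above, and let $p\in\PP\cap N$. Then $M=N\cap H(\theta)$ is a model and $p\in M$. By Lemma \ref{top}, $p$ has an extension $p'$ containing a node with model $M$. We show that $p'$ is $(N,\PP)$-generic. That is, given a dense set $D\in N$ and $q\le p'$, we find $r\in D\cap N$ compatible with $q$. Extending $q$, we may assume that $q\in D$.

List the nodes of $q$ from the one with model $M$ onwards as
\[
(M_1,f_1,x_1)\lhd\dots\lhd(M_n,f_n,x_n),\qquad M_1=M.
\]
The earlier nodes form a condition $q_0\in M$. Since $q$ is a chain,
\[
U=\{g\in S\mid g(x_i)>1\text{ for }i=1,\dots,n\}
\]
is a neighborhood of $f_1=f_M$. We shall copy $q$ into $M$ so that the new functionals lie in $U$.

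Let $T_n$ be the set of all $(g_1,\dots,g_n)\in S^n$ such that some $r\in D$ consists of $q_0$ followed by $n$ nodes with functionals $g_1,\dots,g_n$, in this order. For $k=n-1,\dots,0$ and $t\in S^k$ put
\[
A_t=\{g\in S\mid t^\frown g\in T_{k+1}\},\qquad T_k=\{t\in S^k\mid A_t\text{ is large}\}.
\]
Each $T_k$ is defined from parameters in $N$ and lies in $H(\theta)$, so $T_k\in M$.

We check by downward induction that $(f_1,\dots,f_k)\in T_k$. For $k=n$ this is witnessed by $q$. For $k<n$ and $t=(f_1,\dots,f_k)$, both $t$ and $T_{k+1}$ belong to $M_{k+1}$, and hence so does $A_t$. By the inductive hypothesis $f_{k+1}\in A_t$, so $A_t$ is large by Lemma \ref{point}(a). In particular, the empty sequence belongs to $T_0$.

Now we go back up inside $M$. If $k<n$ and $t\in T_k\cap M$, then $A_t$ is a large set in $M$. Lemma \ref{point}(b) gives $g\in A_t\cap M\cap U$, and then $t^\frown g\in T_{k+1}\cap M$. After $n$ steps we have $(g_1,\dots,g_n)\in T_n\cap M$ with all $g_j\in U$.

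By elementarity this tuple has a witness $r\in D\cap N$. Every node of $r\setminus q_0$ belongs to $M$ and has its functional in $U$, so it precedes each $(M_i,f_i,x_i)$ under $\lhd$. Therefore $q\cup r$ is a chain, and it extends both $q$ and $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{triangular}]
For each $\xi<\omega_1$, the conditions having a node whose model contains $\xi$ are dense, by Lemma \ref{top}. PFA gives a filter on $\PP$ meeting these $\aleph_1$ dense sets. Its union is a chain, which is uncountable because its models cover $\omega_1$. The first $\omega_1$ nodes $(M_\alpha,f_\alpha,x_\alpha)$ of this chain satisfy \eqref{tri}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{zfc}, only $(3)\Rightarrow(2)$ is left. Suppose that $B_{X^*}$ is not sequential. By Lemma \ref{cclosed} it has a countably compact subset which is not closed. Apply Theorem \ref{triangular} to a suitable translate of this subset. Let $Y$ be the closed linear span of the vectors $x_\beta$, and consider the closed convex sets
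\[
C_\alpha=\{y\in Y\mid f_\alpha(y)\ge1\},\qquad\alpha<\omega_1.
\]
Any countably many of them contain $x_\beta$ for all large $\beta$. On the other hand, each $y\in Y$ lies in the closed span of $\{x_\beta\mid\beta<\alpha\}$ for some $\alpha<\omega_1$, and then $f_\alpha(y)=0$. So $\bigcap_\alpha C_\alpha=\emptyset$, and $X$ fails property $(\CC)$.
\end{proof}

\section{Further remarks and questions}\label{remarks}

The argument also recovers Balogh's solution of the Moore--Mr\'owka problem. Let $K$ be compact and not sequential, and regard it as a subset of $C(K)^*$. By Lemma \ref{cclosed} and Theorem \ref{triangular}, a translate of $K$ contains functionals $f_\alpha$ as in \eqref{tri}. A complete accumulation point of them vanishes at every $x_\beta$, so it is not in the closure of countably many of them.

It is asked in \cite{MP} whether $(1)\Rightarrow(2)$ and $(3)\Rightarrow(4)$ hold in ZFC, and whether Theorem \ref{main} follows from $\mathrm{MA}+\neg\mathrm{CH}$. The answers are negative. In particular, one cannot simplify the proof further by replacing $\PP$ with a ccc poset.

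\begin{THEO}\label{example}
Under $\diamondsuit$, and also in some model of $\mathrm{MA}+\neg\mathrm{CH}$, there is a Banach space with property $\EE'$ whose dual ball does not have countable tightness.
\end{THEO}

A \emph{sign system} is a sequence of functions $s_\beta\colon[0,\beta]\to\{-1,1\}$, $\beta<\omega_1$, such that $s_\alpha s_\beta$ is continuous on $[0,\alpha]$ whenever $\alpha<\beta$. A \emph{section} over a closed set $E\sub\omega_1$ is a function $\sigma\colon E\to\{-1,1\}$ such that $\sigma s_\beta$ is continuous on $E\cap[0,\beta]$ for every $\beta$. Sign systems encode closed two-to-one preimages of $\omega_1$, which were studied by Fremlin \cite{Fr} and Nyikos \cite{Ny}, and we claim no novelty for the next lemma.

\begin{LEMM}\label{signs}
Under $\diamondsuit$, and also in some model of $\mathrm{MA}+\neg\mathrm{CH}$, there is a sign system with no section over any club.
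\end{LEMM}

\begin{proof}
Let $(\sigma_\delta)_{\delta<\omega_1}$ be a $\diamondsuit$-sequence guessing partial functions from $\omega_1$ to $\{-1,1\}$. Always put $s_\beta(\beta)=1$, and let $s_{\beta+1}$ extend $s_\beta$. At a limit $\delta$ choose $\alpha_0<\alpha_1<\cdots$ cofinal in $\delta$, inside the domain of $\sigma_\delta$ if possible. Put $s_\delta=\pm s_{\alpha_n}$ on the clopen interval $(\alpha_{n-1},\alpha_n]$, read as $[0,\alpha_0]$ for $n=0$. Choose the signs so that $\sigma_\delta(\alpha_n)s_\delta(\alpha_n)=(-1)^n$ whenever the left side is defined. This gives a sign system. Any $\sigma\colon E\to\{-1,1\}$ on a club $E$ is guessed at a limit point $\delta$ of $E$, and then $\sigma s_\delta$ is discontinuous at $\delta$.

Consequently, for each club $E$, the sections over the sets $E\cap[0,\beta]$ with $\beta\in E$ form a tree $T_E$ under extension with no uncountable branch. By \cite{BMR}, a tree without uncountable branches can be made a countable union of antichains by a ccc forcing. Do this to the disjoint sum of all the $T_E$, and then force $\mathrm{MA}+\neg\mathrm{CH}$ by a ccc forcing. In the final model every club contains a ground model club $E$. A section over $E\cap[0,\beta]$ is $s_\beta$ times a function with finitely many sign changes, so it lies in the ground model. A section over $E$ would therefore give an uncountable branch of $T_E$, which is impossible.
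\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
Take a sign system as in Lemma \ref{signs}. Let $X_\beta$ consist of those $x\in\ell_\infty(\omega_1)$ which vanish above $\beta$ and for which $xs_\beta$ is continuous on $[0,\beta]$. These spaces increase with $\beta$, and $X=\bigcup_{\beta<\omega_1}X_\beta$ is a Banach space. Multiplication by $s_\beta$ identifies $X_\beta$ with the separable space $C[0,\beta]$. Hence $X_\beta^*=\ell_1[0,\beta]$ and $X^*=\ell_1(\omega_1)$, with the natural pairing. Truncation at $\beta$ maps $X$ onto $X_\beta$, so closed balls of $\ell_1[0,\beta]$ are compact and metrizable in $X^*$. In particular, bounded sequences in $X^*$ have convergent subsequences.

Since each $x\in X$ has countable support, $0$ is in the closure of the set of coordinate functionals $e_\alpha$. But $s_\beta$, extended by zero, is in $X$, and $|e_\alpha(s_\beta)|=1$ for $\alpha\le\beta$. So $B_{X^*}$ does not have countable tightness.

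Suppose that $\EE'$ fails. After a translation we have a bounded, convex, sequentially closed $A\sub X^*$ with $0\in\overline A\setminus A$. As $X_\beta$ is separable and $A$ is sequentially compact, some $\mu_\beta\in A$ vanishes on $X_\beta$. Let $E$ be the club of limit ordinals $\delta$ such that $\mu_\beta$ is supported below $\delta$ for all $\beta<\delta$. For $\delta\in E$ choose $\beta_n\uparrow\delta$ such that $(\mu_{\beta_n})$ converges. The limit lies in $A\cap\ell_1[0,\delta]$ and vanishes on $X_\beta$ for all $\beta<\delta$. It thus has the form $c_\delta\sigma(\delta)e_\delta$, with $c_\delta>0$ and $\sigma(\delta)=\pm1$.

The function $\sigma$ is not a section over $E$. So there are $\beta<\omega_1$ and $\delta_n\uparrow\delta$ in $E\cap[0,\beta]$ with $\sigma(\delta_n)s_\beta(\delta_n)=-\sigma(\delta)s_\beta(\delta)$ for all $n$. By the definition of $X$ we have $s_\beta(\delta_n)e_{\delta_n}\to s_\beta(\delta)e_\delta$, and hence $\sigma(\delta_n)e_{\delta_n}\to-\sigma(\delta)e_\delta$. Passing to a subsequence, assume that $c_{\delta_n}\to c\ge0$. Then $A$ contains both $-c\,\sigma(\delta)e_\delta$ and $c_\delta\sigma(\delta)e_\delta$. By convexity $0\in A$, a contradiction.
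\end{proof}

The example does not settle the original question of Pol \cite{Pol}, for which see also \cite{FPR,KS}.

\begin{QUES}
Is it provable in $\mathrm{ZFC}$ that $B_{C(K)^*}$ has countable tightness whenever $K$ is compact and $C(K)$ has property $(\CC)$?
\end{QUES}

\end{document}
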